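# Variance-Reduced Augmented Lagrangian Method with Near-Optimal Last-Iterate Sample Complexity for Constrained Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primal-dual policy gradient methods for constrained Markov decision processes (CMDPs) oscillate, so their guarantees usually concern a mixture of all iterates. For the last iterate under function approximation, the best-known sample complexity is $\tilde O(\varepsilon^{-4})$, while the lower bound is $\Omega(\varepsilon^{-2})$. We close this gap up to logarithmic factors. Our method combines an augmented Lagrangian update with a variance-reduced estimate of the constraint values. The analysis shows that the regret of the method against its own earlier iterates bounds the variance of this estimate. For log-linear policies with $d$ features and a simulator, the last iterate is $\varepsilon$-optimal and $\varepsilon$-feasible, up to the approximation error, after $\tilde O(d\varepsilon^{-2})$ rollouts. We also improve the best-known bound under local access from $\varepsilon^{-3}$ to $\varepsilon^{-2}$, and prove an $\varepsilon^{-2}$ last-iterate bound for general smooth policies.

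## 1 Introduction

Reinforcement learning systems often have to respect safety or resource budgets. The usual primal-dual methods alternate between unsafe and overly cautious policies. A random mixture of their iterates can meet the budget even when no single iterate is both safe and good. One would rather deploy the last policy, and it has been open whether this requires more samples.

We study the discounted CMDP

$$
\begin{aligned}
&J_0^*:=\min_\pi\big\{J_0(\pi),\ \text{s.t. }\mathbf J(\pi):=(J_1(\pi),\dots,J_m(\pi))\le \mathbf 0\big\},\\
&\text{with } J_i(\pi)=(1-\gamma)\,\mathbb E_\pi\Big[\sum_{k\ge0}\gamma^kc_i(s_k,a_k)\Big].
\end{aligned}\tag{1}
$$

The state space $\mathcal S$ is countable, the action space $\mathcal A$ is finite, and $\pi$ is a stationary policy. The costs $c_0,\dots,c_m$ take values in $[-1,1]$. The initial distribution $\rho$ and the transition kernel can only be sampled. Rewards and nonzero budgets are covered by changing signs and shifting the costs.

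Problem (1) is nonconvex in $\pi$, and we seek a global solution. To keep individual iterates nearly feasible, a method must react to violations of size $\varepsilon$. Detecting such a violation from scratch takes $\varepsilon^{-2}$ samples, and doing so in each of $\varepsilon^{-2}$ iterations costs $\varepsilon^{-4}$. We will show that a logarithmic number of rollouts per iteration suffices on average.

### 1.1 Contributions

Our starting point is the stochastic augmented Lagrangian method (ALM) of Li, Chen, Liu, Lu and Xu [13], which finds $\varepsilon$-KKT points of smooth expectation-constrained problems with $O(\varepsilon^{-5})$ samples. It uses a penalty parameter of order $1/\varepsilon$, samples the constraint values independently of the derivatives they multiply, and offsets the large penalty by recursive variance reduction. We carry this idea to global policy optimization and make two contributions.

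First, we give a variance-reduced ALM (VR-ALM) that can be built on any policy update satisfying the standard one-step inequality of natural policy gradient (NPG). Its last iterate needs $\tilde O(\varepsilon^{-2})$ updates and rollouts (Theorem 2). The new step is in the variance analysis. Where [13] assumes mean-squared smoothness, we bound the variance by the divergence between two iterates, and we bound that divergence by the method's own regret. No ergodicity, distribution mismatch bound or Fisher non-degeneracy is needed, and the dependence on $m$ is polylogarithmic.

Second, we improve the best-known results in three standard settings. The exponent $2$ cannot be lowered even for tabular problems (Proposition 1).

| Setting | Best known | This paper |
|---|---|---|
| Log-linear policies, last iterate | $\tilde O(\varepsilon^{-6})$ iterations [6] | $\tilde O(\varepsilon^{-2})$ rollouts with a simulator (Theorem 3) |
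| Linear $Q^\pi$, local access | $\tilde O(\varepsilon^{-3})$, mixture policy [21] | $\tilde O(\varepsilon^{-2})$, single policy (Theorem 4) |
| General smooth policies, last iterate | $\tilde O(\varepsilon^{-4})$, error floor $\epsilon_{\rm bias}^{1/6}$ [16] | $O(\varepsilon^{-2})$, error floor $\epsilon_{\rm bias}^{1/2}$ (Theorem 5) |

Here $\epsilon_{\rm bias}$ is the transferred compatible approximation error. Theorem 5 uses a momentum variant of the method.

### 1.2 Related Works

Guarantees for the average over the iterates are given in [7, 24], and [17] reaches $\tilde O(\varepsilon^{-2})$ samples in that sense. For CMDPs whose action values are linear in known features, [21] returns a mixture after $\tilde O(\varepsilon^{-3})$ local queries. Lower bounds of order $\varepsilon^{-2}$ appear in [22].

For the last iterate, Ding et al. [6] regularize both the policy and the multiplier and need $\tilde O(\varepsilon^{-6})$ iterations. Montenegro et al. [18] obtain $\tilde O(\varepsilon^{-7})$ samples for general policies. The closest result is by Mondal and Aggarwal [16], who reach accuracy $O(\varepsilon+\epsilon_{\rm bias}^{1/6})$ with $\tilde O(\varepsilon^{-2}\min\{\varepsilon^{-2},\epsilon_{\rm bias}^{-1/3}\})$ samples. This is $\tilde O(\varepsilon^{-4})$ for every accuracy above their error floor. Lu et al. [14, 15] prove last-iterate convergence for an inexact ALM and for regularized dual descent, counting policy gradient evaluations. Penalty and proximal methods that exploit hidden convexity appear in [10, 23]. Single policies at the $\varepsilon^{-2}$ rate are known with more structure, namely in tabular problems [26] and in linear MDPs with one constraint [11]. To our knowledge, no such rate was known in the three settings above.

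We use several existing tools. The one-step NPG inequality is from [1], and the comparison with earlier iterates is the device of Shamir and Zhang [20]. Dyadic estimators come from private counting [8] and have been used in optimization in [2, 3]. Our importance weights are the balance heuristic of [27]. Section 4 uses optimal design [12], the core sets and virtual runs of [25], the STORM estimator [5], and a Frank–Wolfe step for compositional objectives as in [4].

### 1.3 Notations

We write $\|\cdot\|$ for the Euclidean norm and $H=1/(1-\gamma)$. The notation $\tilde O$ hides polylogarithmic factors in all parameters.

A *rollout* of $\pi$ is a trajectory $\xi=(s_0,a_0,\dots,s_\tau,a_\tau)$ with $s_0\sim\rho$ and an independent length satisfying $\Pr(\tau=k)=(1-\gamma)\gamma^k$. A rollout *from* a pair $x$ starts at $(s_0,a_0)=x$ instead. Each rollout uses fewer than $H$ transitions on average. Let $P_\pi$ be the law of $\xi$ and $\nu^\pi$ the law of $(s_\tau,a_\tau)$. Set
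$$c_i(\xi)=c_i(s_\tau,a_\tau),\qquad \mathbf c=(c_1,\dots,c_m),\qquad p_\pi(\xi)=\prod_{k\le\tau}\pi(a_k|s_k).$$
Then $J_i(\pi)=\mathbb E_{P_\pi}c_i(\xi)$.

Let $Q_i^\pi(s,a)=\mathbb E_\pi[\sum_k\gamma^kc_i(s_k,a_k)\mid s_0=s,a_0=a]$ and $A_i^\pi(s,a)=Q_i^\pi(s,a)-\mathbb E_{a'\sim\pi(\cdot|s)}Q_i^\pi(s,a')$. The performance difference lemma (see [1]) states that
$$J_i(\bar\pi)-J_i(\pi)=\mathbb E_{\nu^{\bar\pi}}A_i^\pi.\tag{2}$$
We compare policies through $D(\bar\pi,\pi)=\mathbb E_{s\sim\nu^{\bar\pi}}\mathrm{KL}(\bar\pi(\cdot|s)\,\|\,\pi(\cdot|s))\ge0$.

For an array $X$ of at most $m+1$ scalars or vectors, let $\|X\|_\infty=\max_i\|X_i\|$. Martingale differences in an $L_r$ space with $r\ge2$ satisfy $\mathbb E\|\sum_nX^n\|_{L_r}^2\le(r-1)\sum_n\mathbb E\|X^n\|_{L_r}^2$ [19]. The norm $(\sum_i\|X_i\|^r)^{1/r}$ embeds isometrically in $L_r$ by pairing each $X_i$ with a Gaussian vector. Taking $r=2\ln(e(m+1))$ gives
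$$\mathbb E\Big\|\sum_nX^n\Big\|_\infty^2\le\kappa\sum_n\mathbb E\|X^n\|_\infty^2,\qquad\kappa:=2e\ln(e(m+1)).\tag{3}$$

**Definition 1 ($\varepsilon$-optimal policy in expectation).** Let $v(\pi)=\|[\mathbf J(\pi)]_+\|_\infty$. A random policy $\pi$ is $\varepsilon$-optimal in expectation if $\mathbb E|J_0(\pi)-J_0^*|\le\varepsilon$ and $\mathbb E\,v(\pi)\le\varepsilon$.

Errors of opposite signs cannot cancel in this definition.

## 2 VR-ALM and its outer iteration analysis

We work under two assumptions.

**Assumption 1 (regularity condition).** Problem (1) has a solution $\pi^*$ and a multiplier $\mathbf y^*\ge\mathbf 0$ such that $J_0(\pi)+\langle\mathbf y^*,\mathbf J(\pi)\rangle\ge J_0^*$ for all $\pi$. A number $\Lambda\ge2\max\{1,\|\mathbf y^*\|_1\}$ is known.

**Remark 1.** This follows from Slater's condition, which is assumed in [6, 16, 21]. If some policy has $J_i\le-\zeta$ for all $i\ge1$, strong duality gives $\|\mathbf y^*\|_1\le2/\zeta$, and we may take $\Lambda=4/\zeta$.

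**Assumption 2 (policy update oracle).** There are a policy class $\Pi$, constants $b\ge0$ and $\sigma,\bar u>0$, and a randomized map $\mathcal U(\pi,\mathbf u)\in\Pi$ with the following property. For all $\pi\in\Pi$, $\bar\pi\in\Pi\cup\{\pi^*\}$ and $\mathbf u\in\mathbb R_+^{m+1}$ with $\|\mathbf u\|_1\le\bar u$,
$$\mathbb E\,D(\bar\pi,\mathcal U(\pi,\mathbf u))\le D(\bar\pi,\pi)+\sum_{i=0}^mu_i\big(J_i(\bar\pi)-J_i(\pi)\big)+b\|\mathbf u\|_1+\sigma^2\|\mathbf u\|_1^2.\tag{4}$$
The initial policy $\pi_1\in\Pi$ satisfies $D(\pi^*,\pi_1)\le D_1$ for a known $D_1\ge1$.

**Remark 2.** Inequality (4) describes one stochastic NPG step on the cost $\sum_iu_ic_i$, with approximation error $b$ and noise level $\sigma$. Average-iterate analyses use it only for $\bar\pi=\pi^*$, whereas we also use it for earlier iterates. Section 4.1 verifies it for every $\bar\pi$, at a cost of one rollout per call.

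Let $Y=\{\mathbf y\ge\mathbf 0:\|\mathbf y\|_1\le\Lambda\}$. The augmented Lagrangian of (1) with multipliers in $Y$ is
$$\mathcal L_\beta(\pi,\mathbf y)=J_0(\pi)+\max_{\boldsymbol\lambda\in Y}\Big\{\langle\boldsymbol\lambda,\mathbf J(\pi)\rangle-\frac1{2\beta}\|\boldsymbol\lambda-\mathbf y\|^2\Big\}.$$
The maximizer is $\mathrm{Proj}_Y(\mathbf y+\beta\mathbf J(\pi))$. Algorithm 1 estimates it and takes one policy step on $\mathcal L_\beta$. Over $T$ iterations we will use $\beta$ of order $\sqrt T$, in contrast to the dual stepsize of order $1/\sqrt T$ in [7].

> **Algorithm 1: VR-ALM for solving (1)**
>
> **Initialization:** choose $\pi_1$, $\beta>0$ and $0<\eta\le\bar u/(2\Lambda)$, and set $\mathbf y^1=\mathbf 0$.
>
> **For** $t=1,2,\dots$
> 1. Obtain an estimate $\mathbf z^t$ of $\mathbf J(\pi_t)$ by a subroutine.
> 2. Set $\mathbf y^{t+1}=\mathrm{Proj}_Y(\mathbf y^t+\beta\mathbf z^t)$.
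> 3. Using fresh samples, set $\pi_{t+1}=\mathcal U\big(\pi_t,\ \eta\,(1,\mathbf y^{t+1})\big)$.

We measure progress by $\Phi(\pi)=J_0(\pi)-J_0^*+\Lambda v(\pi)$. Assumption 1 gives $J_0(\pi)-J_0^*\ge-\Lambda v(\pi)/2$. Hence $\Phi(\pi^*)=0$ and
$$\Phi(\pi)\ge\max\{|J_0(\pi)-J_0^*|,\ v(\pi)\}\quad\text{for all }\pi.\tag{5}$$
It therefore suffices to bound $f_t:=\mathbb E\,\Phi(\pi_t)\ge0$. Define
$$e_t=\mathbb E\|\mathbf z^t-\mathbf J(\pi_t)\|_\infty,\qquad\delta_t=2\Lambda e_t+\frac{\Lambda^2}\beta+2\Lambda b+4\Lambda^2\sigma^2\eta.$$
The next lemma will control both the last iterate and the variance of the subroutine.

**Lemma 1.** Under Assumptions 1 and 2, for $1\le j\le t$,
$$\mathbb E\,D(\pi_j,\pi_{t+1})\le\eta\sum_{k=j}^t(f_j-f_k+\delta_k),\tag{6}$$
$$\sum_{k=1}^tf_k\le\frac{D_1}\eta+\sum_{k=1}^t\delta_k.\tag{7}$$

*Proof.* The point $\mathbf y^{k+1}$ maximizes $\langle\boldsymbol\lambda,\mathbf z^k\rangle-\|\boldsymbol\lambda-\mathbf y^k\|^2/(2\beta)$ over $Y$, and $\|\boldsymbol\lambda-\mathbf y^k\|^2\le2\Lambda^2$ on $Y$. Thus $\langle\mathbf y^{k+1},\mathbf z^k\rangle\ge\Lambda\|[\mathbf z^k]_+\|_\infty-\Lambda^2/\beta$. Replacing $\mathbf z^k$ by $\mathbf J(\pi_k)$ on both sides gives
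$$\langle\mathbf y^{k+1},\mathbf J(\pi_k)\rangle\ge\Lambda v(\pi_k)-2\Lambda\|\mathbf z^k-\mathbf J(\pi_k)\|_\infty-\Lambda^2/\beta.$$
Also, $\langle\mathbf y^{k+1},\mathbf J(\bar\pi)\rangle\le\Lambda v(\bar\pi)$ for every $\bar\pi$.

Let $\bar\pi$ be $\pi^*$, or $\pi_j$ with $j\le k$. Both $\bar\pi$ and $\mathbf y^{k+1}$ are determined before Step 3 of iteration $k$. We may therefore apply (4) conditionally, with $\|\mathbf u\|_1\le2\Lambda\eta$. Taking total expectations yields
$$\mathbb E\,D(\bar\pi,\pi_{k+1})\le\mathbb E\,D(\bar\pi,\pi_k)+\eta\big(\mathbb E\,\Phi(\bar\pi)-f_k+\delta_k\big).$$
Summing from $k=j$ with $\bar\pi=\pi_j$ gives (6). Summing from $k=1$ with $\bar\pi=\pi^*$ gives (7). ∎

**Theorem 1 (Last-iterate bound for the outer loop).** Under Assumptions 1 and 2, for every $t\ge1$,
$$f_t\le\frac{D_1}{\eta t}+\delta_t+\sum_{k=1}^{t-1}\frac{\delta_k}{t-k}.\tag{8}$$

*Proof.* Let $S_n$ be the average of $f_{t-n+1},\dots,f_t$. For $n<t$, use (6) with $j=t-n$. Since $D\ge0$, we get $nS_n\le nf_{t-n}+\sum_{k=t-n}^t\delta_k$. Combining this with $(n+1)S_{n+1}=nS_n+f_{t-n}$ gives
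$$S_n\le S_{n+1}+\frac1{n(n+1)}\sum_{k=t-n}^t\delta_k.$$
Sum over $n=1,\dots,t-1$, note that $S_1=f_t$, and bound $S_t$ by (7). For $k<t$, the coefficient of $\delta_k$ is
$$\frac1t+\sum_{n=t-k}^{t-1}\frac1{n(n+1)}=\frac1{t-k}.$$
The coefficient of $\delta_t$ is $1$. ∎

**Remark 3.** Using a fresh batch of $\tilde O(\varepsilon^{-2})$ rollouts for each $\mathbf z^t$ would give a total of $\tilde O(\varepsilon^{-4})$. The next section removes this cost.

## 3 Variance-reduced subroutine and overall sample complexity

### 3.1 Dyadic subroutine

We first estimate the difference between the constraint values of two policies $\pi$ and $\pi'$. Choose one of them by a fair coin, draw a rollout $\xi$ of it, and set
$$X(\pi,\pi')=2\,\frac{p_{\pi'}(\xi)-p_\pi(\xi)}{p_{\pi'}(\xi)+p_\pi(\xi)}\,\mathbf c(\xi).$$

**Lemma 2.** It holds that $\mathbb E X(\pi,\pi')=\mathbf J(\pi')-\mathbf J(\pi)$ and $\mathbb E\|X(\pi,\pi')\|_\infty^2\le4H\,D(\pi,\pi')$.

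*Proof.* Write $P=P_\pi$ and $P'=P_{\pi'}$. The factors from the length, the initial state and the transitions are common to $P(\xi)$ and $P'(\xi)$. Hence the weight in $X$ equals $2(P'-P)/(P'+P)$. Since $\xi\sim(P+P')/2$, the mean of $X$ is $\sum_\xi(P'-P)\mathbf c$, as claimed. Moreover,
$$\mathbb E\|X\|_\infty^2\le2\sum_\xi\frac{(P'-P)^2}{P'+P}\le4\sum_\xi\big(\sqrt{P'}-\sqrt P\big)^2\le4\,\mathrm{KL}(P\|P').$$
Because $\Pr(\tau\ge k)=\gamma^k$, the chain rule gives
$$\mathrm{KL}(P\|P')=\sum_k\gamma^k\,\mathbb E_\pi\mathrm{KL}\big(\pi(\cdot|s_k)\,\|\,\pi'(\cdot|s_k)\big)=H\,D(\pi,\pi').\qquad∎$$

Adding up differences between consecutive iterates would accumulate too much noise. Algorithm 2 instead links each iterate to an earlier one, so that each estimate involves only logarithmically many links.

> **Algorithm 2: dyadic estimate $\mathbf z^t$ of $\mathbf J(\pi_t)$**
>
> Let $n_t$ be the largest power of $2$ that divides $t$, and let $t^-=t-n_t$.
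> 1. If $t^-=0$, return the average of $\mathbf c(\xi)$ over $n_t$ fresh rollouts of $\pi_t$.
> 2. Otherwise, return $\mathbf z^{t^-}$ plus the average of $n_t$ fresh copies of $X(\pi_{t^-},\pi_t)$.

Fix $T$ and let $\ell=\log_2(2T)$. At most $T/2^j$ indices $t\le T$ have $n_t=2^j$. The first $T$ calls therefore use at most $T\ell$ rollouts.

**Lemma 3.** Under Assumptions 1 and 2, run Algorithm 1 with Algorithm 2. For $t\le T$, let $h_t=\max_{t/2<k<t}f_k+\max_{t/2<k<t}\delta_k$, where empty maxima are zero. Then
$$e_t^2\le\kappa\Big(\frac8t+16H\eta\,\ell\,h_t\Big).\tag{9}$$

*Proof.* Each application of $t\mapsto t^-$ deletes the lowest nonzero binary digit. This produces a deterministic chain $t=t_r>\dots>t_0$, where $t_0>t/2$ is a power of $2$ and $r\le\ell$.

The error $\mathbf z^t-\mathbf J(\pi_t)$ is the sum of the centered samples drawn at times $t_0,\dots,t_r$, each divided by its batch size. Every such term has zero mean given all earlier samples. Hence (3) applies, although the policies depend on earlier errors. By Lemma 2 and $\mathbb E\|X-\mathbb EX\|_\infty^2\le4\,\mathbb E\|X\|_\infty^2$,
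$$e_t^2\le\kappa\Big(\frac4{t_0}+\sum_{l=1}^r\frac{16H\,\mathbb E\,D(\pi_{t_{l-1}},\pi_{t_l})}{t_l-t_{l-1}}\Big).$$
Since every $f_k\ge0$, inequality (6) gives $\mathbb E\,D(\pi_{t_{l-1}},\pi_{t_l})\le\eta(t_l-t_{l-1})h_t$. The claim follows. ∎

### 3.2 Overall Complexity

By (8), accurate estimates produce good policies. By (9), good policies produce accurate estimates. The right side of (9) involves only earlier iterations, so the two bounds can be combined by induction.

**Theorem 2 (Overall complexity of VR-ALM).** Under Assumptions 1 and 2, let $T\ge D_1/(2\sigma^2\bar u^2)$ and set
$$V=8\sigma^2+640\kappa H\ell^2,\qquad\eta=\frac1\Lambda\sqrt{\frac{D_1}{\ell VT}},\qquad\beta=\Lambda\sqrt T.$$
The first $T$ iterations of Algorithm 1 with Algorithm 2 use $T$ calls to $\mathcal U$ and at most $T\ell$ further rollouts. For every $t\le T$,
$$\mathbb E\,\Phi(\pi_t)\le\frac Tt\left(8\Lambda\sqrt{\frac{D_1V\ell}T}+16\Lambda\ell b\right).\tag{10}$$
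In particular, for small $\varepsilon$, the last iterate $\pi_T$ is $(\varepsilon+16\Lambda\ell b)$-optimal in expectation with
$$T=\tilde O\big(\Lambda^2D_1(\sigma^2+H)\,\varepsilon^{-2}\big).$$

*Proof.* The condition on $T$ ensures $2\Lambda\eta\le\bar u$. Let $q=\sqrt{D_1V/(\ell T)}$ and $\bar\delta=2\Lambda q+4\Lambda b$. The parameter choices give
$$\frac{D_1}{\eta T}=\ell\Lambda q,\qquad\Lambda^2\eta V=\Lambda q,\qquad q\ge25\sqrt{\kappa/T}.\tag{11}$$

First, suppose that $\delta_k\le\bar\delta T/k$ for all $k\le j$, where $j\le T$. We have
$$\sum_{k=1}^{j-1}\frac1{k(j-k)}=\frac2j\sum_{k=1}^{j-1}\frac1k\le\frac{2\ell}j.$$
Hence (8) and (11) imply
$$f_j\le\frac Tj\big(\ell\Lambda q+(1+2\ell)\bar\delta\big)\le4\ell\bar\delta\,\frac Tj.\tag{12}$$

Second, we prove by induction that $\delta_t\le\bar\delta T/t$ for all $t\le T$. Assume this for all $k<t$, which is no condition when $t=1$. Then (12) holds for all $j<t$, and so $h_t\le10\ell\bar\delta T/t$. Using (9), $\sqrt{T/t}\le T/t$ and Young's inequality,
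$$
\begin{aligned}
2\Lambda e_t&\le\frac Tt\Big(6\Lambda\sqrt{\kappa/T}+2\sqrt{160\Lambda^2\kappa H\ell^2\eta\,\bar\delta}\Big)\\
&\le\frac Tt\Big(6\Lambda\sqrt{\kappa/T}+\frac{\bar\delta}2+320\Lambda^2\kappa H\ell^2\eta\Big).
\end{aligned}
$$
Add the remaining terms of $\delta_t$, and use $\Lambda^2/\beta\le\Lambda\sqrt{\kappa/T}$ and (11):
$$\delta_t\le\frac Tt\Big(7\Lambda\sqrt{\kappa/T}+\frac{\Lambda^2\eta V}2+2\Lambda b+\frac{\bar\delta}2\Big)\le\frac Tt\Big(\Lambda q+2\Lambda b+\frac{\bar\delta}2\Big)=\bar\delta\,\frac Tt.$$
This completes the induction. Thus (12) holds for all $j\le T$, which is (10). The last claim follows from (5). ∎

**Remark 4.** Summing (10) over $t$ shows that the total suboptimality and violation of the iterates, with no cancellation between iterations, is $\tilde O(\sqrt T+bT)$ in expectation.

## 4 Results for Parameterized Policies

### 4.1 Log-linear Policies

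Given features $\phi:\mathcal S\times\mathcal A\to\mathbb R^d$ with $\|\phi\|\le1$, a log-linear policy has the form $\pi_\theta(a|s)\propto\exp(\phi(s,a)^\top\theta)$. We use the model of [12, 21, 25], which places no linear structure on the transitions.

**Assumption 3 (approximately linear action values).** There are $\omega\ge0$ and a known $W\ge1$ such that, for every policy $\pi$ and every $i$, some $w$ with $\|w\|\le W$ satisfies $\sup_{s,a}|Q_i^\pi(s,a)-\phi(s,a)^\top w|\le\omega$.

We start from the uniform policy, so we can take $D_1=\max\{1,\ln|\mathcal A|\}$.

**Lemma 4.** Suppose that, given $\pi$, random functions $\hat Q_0,\dots,\hat Q_m$ satisfy at every pair $(s,a)$
$$|\hat Q_i|\le1/\bar u,\qquad\mathbb E\hat Q_i^2\le\sigma^2,\qquad|\mathbb E\hat Q_i-Q_i^\pi|\le b/2.$$
Then (4) holds for every policy $\bar\pi$ with the update
$$\mathcal U(\pi,\mathbf u)(a|s)\propto\pi(a|s)\exp\Big(-\sum_iu_i\hat Q_i(s,a)\Big).\tag{13}$$

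*Proof.* Let $g=\sum_iu_i\hat Q_i$ and $\pi^+=\mathcal U(\pi,\mathbf u)$. Then $|g|\le1$, so $e^{-g}\le1-g+g^2$. With $a'\sim\pi(\cdot|s)$,
$$\ln\frac{\pi(a|s)}{\pi^+(a|s)}=g(s,a)+\ln\mathbb E_{a'}e^{-g(s,a')}\le g(s,a)-\mathbb E_{a'}g(s,a')+\mathbb E_{a'}g(s,a')^2.$$
The expectation of the right side is at most $\sum_iu_iA_i^\pi(s,a)+b\|\mathbf u\|_1+\sigma^2\|\mathbf u\|_1^2$. Average over $\nu^{\bar\pi}$ and apply (2). ∎

Suppose first that rollouts can start from any pair. We may assume that the features span $\mathbb R^d$. By the Kiefer–Wolfowitz theorem (see [12]), there is a finitely supported distribution $\varrho$ on pairs such that $\Sigma=\mathbb E_\varrho\phi\phi^\top$ satisfies $\sup\phi^\top\Sigma^{-1}\phi\le2d$. This distribution depends only on the features.

**Theorem 3 (Complexity with a generative model).** Under Assumptions 1 and 3, and given $\varrho$, the last iterate of VR-ALM is a log-linear policy that is $(\varepsilon+\tilde O(\Lambda\sqrt d\,\omega))$-optimal in expectation after $\tilde O(\Lambda^2dH^2\varepsilon^{-2})$ rollouts.

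*Proof.* Draw $x\sim\varrho$ and a rollout $\xi$ of $\pi$ from $x$. Use (13) with
$$\hat Q_i(\cdot)=Hc_i(\xi)\,\phi(\cdot)^\top\Sigma^{-1}\phi(x).$$
This update preserves log-linearity. We have $|\hat Q_i|\le2dH$ and $\mathbb E\hat Q_i^2\le H^2\phi^\top\Sigma^{-1}\phi\le2dH^2$.

Write $Q_i^\pi=\phi^\top w+\Delta$ with $|\Delta|\le\omega$. Since $\mathbb E[Hc_i(\xi)\mid x]=Q_i^\pi(x)$,
$$\big|\mathbb E\hat Q_i-Q_i^\pi\big|=\big|\mathbb E_x[\phi^\top\Sigma^{-1}\phi(x)\Delta(x)]-\Delta\big|\le(\sqrt{2d}+1)\,\omega$$
by Cauchy–Schwarz. Lemma 4 gives Assumption 2 with $\bar u=1/(2dH)$, $\sigma^2=2dH^2$ and $b=2(\sqrt{2d}+1)\omega$. Apply Theorem 2, whose condition on $T$ now reads $T\ge dD_1$. ∎

Under *local access*, no design is given, and the simulator can be restarted only from $\rho$ or from states it has already returned.

**Theorem 4 (Complexity with local access).** Under Assumptions 1 and 3, let $\varepsilon,\varsigma\in(0,1)$. With local access, $\tilde O(\Lambda^2d^2H^2\varepsilon^{-2})$ rollouts suffice to find one log-linear policy $\pi$ such that $\Phi(\pi)\le\varepsilon+\tilde O(\Lambda\sqrt d\,\omega)$ with probability at least $1-\varsigma$.

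*Proof.* *The method.* Let $\alpha=1/(W^2T)$, with $T$ chosen below. Keep a list $\mathcal C$ of pairs, initially empty, and put $\Sigma=\alpha I+\sum_{x\in\mathcal C}\phi(x)\phi(x)^\top$. Call a state $s$ *covered* if $\phi(s,a)^\top\Sigma^{-1}\phi(s,a)\le1$ for all $a$.

The method works in phases. Whenever a rollout meets an uncovered state, it adds a violating pair to $\mathcal C$ and starts a new phase from scratch. Each addition at least doubles $\det\Sigma$, so $2^{|\mathcal C|}\le(1+|\mathcal C|/(\alpha d))^d$. This implies $|\mathcal C|\le\bar d:=\lceil6d\log_2(2+1/\alpha)\rceil$, so there are at most $\bar d+1$ phases.

A phase makes $n=\lceil\log_2(2(\bar d+1)/\varsigma)\rceil$ independent runs of VR-ALM. It uses (13) with
$$\hat Q_i(\cdot)=|\mathcal C|\,Hc_i(\xi)\,\phi(\cdot)^\top\Sigma^{-1}\phi(x),$$
where $x$ is uniform on $\mathcal C$ and $\xi$ is a rollout from $x$. If $\mathcal C$ is empty, it uses $\hat Q_i=0$. It then evaluates each of the $n$ outputs with $N$ new rollouts and returns the one with the smallest empirical value of $J_0+\Lambda v$.

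*The ideal phase.* For the analysis, consider a phase that never aborts and replaces $\hat Q_i$ by the exact $Q_i^\pi$ at uncovered states. At a covered state we have $\sum_{x\in\mathcal C}(\phi^\top\Sigma^{-1}\phi(x))^2\le1$. Therefore $|\hat Q_i|\le\bar dH$ and $\mathbb E\hat Q_i^2\le\bar dH^2$. With $w$ and $\Delta$ as in the previous proof,
$$
\begin{aligned}
\big|\mathbb E\hat Q_i-Q_i^\pi\big|&=\Big|-\alpha\phi^\top\Sigma^{-1}w+\sum_{x\in\mathcal C}\phi^\top\Sigma^{-1}\phi(x)\Delta(x)-\Delta\Big|\\
&\le\sqrt\alpha\,W+(\sqrt{\bar d}+1)\,\omega.
\end{aligned}
$$
These three bounds also hold at uncovered states. Let $\varepsilon'=\varepsilon/10$. By Lemma 4 and Theorem 2, some $T=\tilde O(\Lambda^2dH^2\varepsilon^{-2})$ makes each ideal output satisfy $\mathbb E\,\Phi\le\bar\varepsilon$, where $\bar\varepsilon=\varepsilon'+\tilde O(\Lambda\sqrt d\,\omega)$.

Take $N=\tilde O(\Lambda^2\varepsilon^{-2})$. By the inequalities of Markov and Hoeffding, the following both hold with probability at least $1-\varsigma/(\bar d+1)$, conditionally on earlier phases:

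- Some ideal output has $\Phi\le2\bar\varepsilon$.
- For every ideal output, the empirical values of all $J_i$ and of the probability of meeting an uncovered state are accurate to $\varepsilon'/\Lambda$.

On this event, the selected ideal output has $\Phi\le2\bar\varepsilon+4\varepsilon'$.

*Coupling.* Run the real and ideal phases with the same randomness. By induction over the rollouts, their samples agree, and their policies agree on covered states, until an uncovered state is met. In the final phase this never happens. So the two phases select the same run, and its empirical frequency of uncovered states is zero.

The selected ideal policy thus meets an uncovered state with probability at most $\varepsilon'/\Lambda$. Its values $J_i$ differ from those of the returned policy by at most $2\varepsilon'/\Lambda$, so the returned policy has $\Phi\le2\bar\varepsilon+8\varepsilon'$. A union bound over the phases gives the stated probability. The number of rollouts is at most $(\bar d+1)\,n\,(T\ell+T+N)$. ∎

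**Remark 5.** In the scaling of [21], where values and the Slater margin $\zeta$ are not multiplied by $1-\gamma$, Theorem 4 uses $\tilde O(d^2H^7\zeta^{-2}\varepsilon^{-2})$ transitions in expectation. The corresponding bound in [21] is $\tilde O(d^2H^{11}\zeta^{-3}\varepsilon^{-3})$, for a mixture policy.

### 4.2 General Smooth Policies

We now turn to the setting of [16]. There the approximation error is controlled only relative to an optimal policy, so Assumption 2 is not directly available. We instead apply variance reduction to values and gradients together.

**Assumption 4 (smooth scores).** The score $\psi_\theta(s,a)=\nabla_\theta\ln\pi_\theta(a|s)$ has norm at most $G$ and is $B$-Lipschitz in $\theta\in\mathbb R^d$.

Write $J_i(\theta)=J_i(\pi_\theta)$ and fix $R>0$. Let $M_i(\theta)=(J_i(\theta),R\nabla J_i(\theta))$ for $0\le i\le m$. For such an array, $M[u]$ denotes the vector with entries $\langle M_i,(1,u)\rangle$. Define the local approximation error
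$$b(\theta)=\min_{\|u\|\le1}\ \max_{0\le i\le m}\big[M(\theta)[u]_i-J_i(\pi^*)\big]_+.$$

**Lemma 5.** Under Assumption 4, suppose $F=\mathbb E_{\nu^{\pi_\theta}}\psi_\theta\psi_\theta^\top\succeq(G/R)I$, and let $w_i=F^{-1}\nabla J_i(\theta)$. Then
$$b(\theta)^2\le\max_i\mathbb E_{\nu^{\pi^*}}\big(\psi_\theta^\top w_i-A_i^{\pi_\theta}\big)^2.$$

*Proof.* The vector $u=R^{-1}F^{-1}\mathbb E_{\nu^{\pi^*}}\psi_\theta$ has norm at most $1$. By (2), for every $i$,
$$M(\theta)[u]_i-J_i(\pi^*)=\mathbb E_{\nu^{\pi^*}}\big[\psi_\theta^\top w_i-A_i^{\pi_\theta}\big].$$
Apply Jensen's inequality. ∎

In [16] it is assumed that $F\succeq\mu_FI$ and that the transferred error is at most $\epsilon_{\rm bias}$. Using this with no entropy term and with multipliers $0$ and $1$, Lemma 5 gives $b(\theta)=O(\sqrt{\epsilon_{\rm bias}})$ for $R=G/\mu_F$.

Let $\Gamma_i(\theta,\xi)=c_i(\xi)\,(1,\ R\sum_{k\le\tau}\psi_\theta(s_k,a_k))$. By the likelihood ratio formula, its mean under $P_{\pi_\theta}$ is $M_i(\theta)$. For $\xi\sim(P_{\pi_\theta}+P_{\pi_{\theta'}})/2$, put $p=p_{\pi_\theta}(\xi)$, $p'=p_{\pi_{\theta'}}(\xi)$ and
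$$\tilde X(\theta,\theta')=\frac{2\big(p'\,\Gamma(\theta',\xi)-p\,\Gamma(\theta,\xi)\big)}{p+p'}.$$
As in Lemma 2, $\mathbb E\tilde X(\theta,\theta')=M(\theta')-M(\theta)$. Finally, for $z=(z_0,\mathbf z)$, let
$$\Psi_t(z)=z_0+\max_{\boldsymbol\lambda\in Y}\Big\{\langle\boldsymbol\lambda,\mathbf z\rangle-\frac{\|\boldsymbol\lambda\|^2}{2\Lambda\sqrt t}\Big\}.$$
This is the augmented Lagrangian with $\mathbf y=\mathbf 0$ and $\beta=\Lambda\sqrt t$, viewed as a function of the values.

> **Algorithm 3: momentum variant of VR-ALM**
>
> **Initialization:** choose $\theta_1$ and set $Z^1=\Gamma(\theta_1,\xi)$ for a rollout $\xi$ of $\pi_{\theta_1}$.
>
> **For** $t=1,2,\dots$
> 1. Solve the convex problem $u^t\in\arg\min_{\|u\|\le1}\Psi_t(Z^t[u])$, and set $\theta_{t+1}=\theta_t+Ru^t/t$.
> 2. With two fresh rollouts, the second being $\xi\sim P_{\pi_{\theta_{t+1}}}$, set
> $$Z^{t+1}=\frac t{t+1}\big(Z^t+\tilde X(\theta_t,\theta_{t+1})\big)+\frac1{t+1}\Gamma(\theta_{t+1},\xi).$$

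**Theorem 5 (Complexity for general smooth policies).** Under Assumptions 1 and 4, let $L=1+2GRH+3BR^2H+5G^2R^2H^2$. For every $t\ge1$,
$$\mathbb E\,\Phi(\pi_{\theta_{t+1}})\le34\Lambda L\sqrt{\frac\kappa t}+\frac{2\Lambda}t\sum_{k=1}^t\mathbb E\,b(\theta_k).$$
Under the assumptions of [16], the last iterate is therefore $(\varepsilon+O(\sqrt{\epsilon_{\rm bias}}))$-optimal in expectation after $O(\varepsilon^{-2})$ rollouts.

*Proof.* First we bound the estimator. Write
$$\tilde X=\frac{2p'}{p+p'}\big(\Gamma(\theta',\xi)-\Gamma(\theta,\xi)\big)+2\,\frac{p'-p}{p'+p}\,\Gamma(\theta,\xi).$$
We have $2\frac{|p'-p|}{p'+p}\le|\ln(p'/p)|\le(\tau+1)G\|\theta'-\theta\|$ and $\|\Gamma\|_\infty\le1+RG(\tau+1)$. Hence
$$\|\tilde X\|_\infty\le\big((2RB+G)(\tau+1)+RG^2(\tau+1)^2\big)\|\theta'-\theta\|.$$
Since $\mathbb E(\tau+1)^k\le k!\,H^k$, it follows that
$$\mathbb E\|\Gamma\|_\infty^2\le L^2,\qquad\mathbb E\|\tilde X\|_\infty^2\le L^2\|\theta'-\theta\|^2/R^2.$$
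In particular, each $\nabla J_i$ is $(L/R^2)$-Lipschitz.

Let $E^t=Z^t-M(\theta_t)$. Step 2 gives
$$(t+1)E^{t+1}=tE^t+t(\tilde X-\mathbb E\tilde X)+(\Gamma-\mathbb E\Gamma),$$
where the expectations are conditional on the past. Because $\|\theta_{t+1}-\theta_t\|\le R/t$, the array $tE^t$ is a sum of $2t-1$ martingale differences with second moments at most $4L^2$. By (3), $\mathbb E\|E^t\|_\infty\le L\sqrt{8\kappa/t}$.

Next, let $\Psi(z)=z_0+\Lambda\|[\mathbf z]_+\|_\infty$. This function is convex, nondecreasing and $2\Lambda$-Lipschitz in $\|\cdot\|_\infty$, and $0\le\Psi-\Psi_t\le\Lambda/(2\sqrt t)$. Compare $u^t$ with the minimizer in the definition of $b(\theta_t)$. Since $\|E^t[u]\|_\infty\le\sqrt2\|E^t\|_\infty$ for $\|u\|\le1$,
$$\Psi(M(\theta_t)[u^t])\le J_0^*+2\Lambda b(\theta_t)+4\sqrt2\Lambda\|E^t\|_\infty+\frac\Lambda{2\sqrt t}.$$
By smoothness,
$$J_i(\theta_{t+1})\le\Big(1-\frac1t\Big)J_i(\theta_t)+\frac1tM(\theta_t)[u^t]_i+\frac L{2t^2}.$$
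Apply $\Psi$, subtract $J_0^*$, multiply by $t$ and take expectations. With $f_t=\mathbb E\,\Phi(\pi_{\theta_t})$, we obtain
$$tf_{t+1}\le(t-1)f_t+2\Lambda\,\mathbb E\,b(\theta_t)+17\Lambda L\sqrt{\kappa/t}.$$
Summing and using $\sum_{k\le t}k^{-1/2}\le2\sqrt t$ completes the proof. ∎

**Remark 6.** It is customary to impose the Fisher and transferred-error conditions at every $\theta\in\mathbb R^d$ [9, 16]. This is very restrictive. If $b(\theta)\le b$ everywhere, then $J_i(\theta)\le J_i(\pi^*)+b+R\|\nabla J_i(\theta)\|$ everywhere. Since $J_i$ is bounded and differentiable, Ekeland's principle gives a sequence along which $J_i\to\sup_\theta J_i$ and $\nabla J_i\to0$. Hence every policy in the class already satisfies $J_i\le J_i(\pi^*)+b$ for all $i$. For this reason Theorem 5 charges only the average error along the iterates, and Theorems 2–4 use no Fisher condition.

### 4.3 Lower Bound

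The following standard argument confirms that the exponent is optimal for Definition 1; see [22] for sharper tabular bounds.

**Proposition 1.** Let $0<\varepsilon\le1/64$. There are two CMDPs satisfying Assumptions 1 and 3, with $\Lambda=2$, $d=6$ and $\omega=0$, such that any method that is $\varepsilon$-optimal in expectation on both needs at least $1/(2048\varepsilon^2)$ expected transitions on one of them.

*Proof.* Take $\gamma=1/2$, actions $\{0,1\}$ and one-hot features. The initial state $s_0$ moves to an absorbing state $s_+$ with probability $p\in\{\frac12,\frac12+16\varepsilon\}$, and otherwise to an absorbing state $s_-$. Let $c_0(s_0,a)=-a$, $c_1(s_0,a)=a$ and $c_1(s_+,\cdot)=-1$. All other costs are zero.

With $x=\pi(1|s_0)$, we have $J_0=-x/2$ and $J_1=(x-p)/2$. Thus $y^*=1$ and $|J_0-J_0^*|=|x-p|/2$. By Markov's inequality, rounding the output $x$ to the nearer candidate identifies $p$ with probability at least $3/4$. By Pinsker's inequality, the two laws of the observations have KL divergence at least $1/2$. Each transition contributes at most $4(16\varepsilon)^2$ to this divergence, which gives the bound. ∎

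## 5 Conclusion

We have shown that, up to logarithmic factors, the last iterate of a policy optimization method for CMDPs can attain the optimal $\varepsilon^{-2}$ sample complexity under function approximation. A large penalty parameter keeps the individual iterates nearly feasible. The accurate constraint values that it requires are cheap, because a method with small regret against its own past cannot move far. Our optimality claim concerns only the dependence on $\varepsilon$. The best dependence on $H$ and $\Lambda$, and the extension of Theorems 3 and 4 to online exploration without a simulator, remain open.
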